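\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thn}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\Hc}{\check H}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The whole boundary of the Thurston compactification of Torelli space, and its homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

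\begin{document}
\maketitle

\begin{abstract}
We determine the whole boundary of the Thurston compactification of the Torelli space of a surface of genus $g\geq 2$ with marked points, answering a question of Haettel. Besides products of Jacobians, it contains a sphere of dimension $g^2+g-1$. We then show that the closure of the image of Torelli space in the projective space of length functions is a ball if $g\leq 3$. If $g\geq4$, it has the shape of the wedge of this sphere and the one-point compactification of the closed Jacobian locus, and it is not homotopy equivalent to any CW complex. Finally, the compactification itself has the homotopy type of a CW complex only for the closed surface of genus $2$.
\end{abstract}

\section*{Introduction}

Let $S$ be a closed connected oriented surface of genus $g\geq2$. Thurston compactified the Teichm\"uller space of $S$ by recording the lengths of all closed geodesics up to a common factor, and obtained a closed ball (see \cite{FLP}). In \cite{Hae}, Haettel carried this construction over to symmetric spaces and to Torelli space.

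A point of a symmetric space $X=G/K$ of noncompact type can be viewed as a marked lattice. Given a representation $\rho$ of $G$ on a Euclidean space $V$ and a lattice $\Lambda\subset V$, the lengths of the lattice vectors define a map
$$\phi:X\to\P(\R_+^{\Lambda}),\qquad hK\mapsto\big[u\mapsto\|\rho(h)^*u\|\big].$$
For the standard representations of the classical groups, and for $E_{6(-26)}$, Haettel identifies the closure of the image with a Satake compactification. Descriptions by horofunctions were later given in \cite{HSWW} and \cite{GJ}. Our starting point is the following statement, proved in Section~\ref{sec:lattices}.

\begin{thn}
Every Satake compactification of every symmetric space of noncompact type is the closure of the image of such a map $\phi$. Every orbit of an irreducible lattice of $G$ accumulates at every point of its boundary.
\end{thn}

We claim little novelty here. The first assertion follows from Haettel's argument. The second is a standard use of mixing, as in \cite{EM}, and equidistribution results in this direction are proved in \cite{GO,GOS}.

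\bigskip

Now let $P\subset S$ be a set of $q\geq0$ marked points, and let $H=H^1(S,\Z)$. The Torelli space $\Tor(S,P)$ is the quotient of Teichm\"uller space by the group $T(S,P)$ of mapping classes acting trivially on $H$. The $L^2$ norm of harmonic forms gives maps
$$\psi:\Tor(S,P)\to\R_+^H\qquad\text{and}\qquad\ov\psi:\Tor(S,P)\to\P(\R_+^H).$$
Haettel uses $\ov\psi$ to define the \emph{Thurston compactification} $\ov{\Tor}(S,P)$, with the aim of understanding the homotopy type of Torelli space. He describes a part of its boundary, by stratifying the closure $\J_g^c$ of the image of $\psi$. In the introduction of \cite{Hae}, he asks for such a description, at least up to homotopy, of the closure $\K_g$ of the image of $\ov\psi$. We give both an exact description and a homotopical one.

A \emph{splitting} $\V$ of $H$ is an unordered decomposition into nonzero summands that are orthogonal for the intersection form. Let $\J(\V)$ be the set of norms that are orthogonal sums, along $\V$, of $L^2$ norms of compact Riemann surfaces. The trivial splitting gives the image $\J_g$ of $\psi$. Let $\Sigma$ be the set of homothety classes of nonzero Euclidean seminorms on $H^1(S,\R)$ whose kernel is coisotropic, that is, contains its symplectic orthogonal.

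\begin{thn}
The space $\Sigma$ is a sphere of dimension $g^2+g-1$, and
$$\K_g=\bigsqcup_{\V}\J(\V)\ \sqcup\ \Sigma .$$
The boundary of $\ov\Tor(S,P)$ is $\K_g\setminus\J_g$ if $q\leq1$, and is all of $\K_g$ if $q\geq2$.
\end{thn}

So, although Jacobians have codimension $(g-2)(g-3)/2$ in Siegel space, they satisfy no constraint at infinity. This differs from what happens in compactifications of the quotient of Siegel space by $\Sp_{2g}(\Z)$ (see \cite{JL}).

The homotopical description changes at genus $4$. We state it using shape, the usual replacement for homotopy type for compact spaces that may be locally wild (see Section~\ref{sub:shape}). We write $M^+$ for the one-point compactification of $M$.

\begin{thn}
\leavevmode
\begin{enumerate}
\item If $g\leq3$, then $\K_g$ is a closed ball of dimension $g^2+g$.
\item If $g\geq4$, then $\K_g$ retracts onto $\Sigma$ and has the shape of $\Sigma\vee(\J_g^c)^+$. Its \v Cech cohomology is infinite-dimensional over every field, and it is not homotopy equivalent to any CW complex.
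\item If $(g,q)=(2,0)$, then $\ov\Tor(S,P)$ is a closed ball of dimension $6$. For every other pair $(g,q)$, it is not homotopy equivalent to any CW complex.
\item If $g\geq5$, the largest degree in which the rational \v Cech cohomology is infinite-dimensional is $6g-10$, both for $\K_g$ and for $\ov\Tor(S,\emptyset)$.
\end{enumerate}
\end{thn}

The main step is to show that $H_c^*(\J_g^c)$ is infinite-dimensional for every $g\geq4$. Computing these groups is part of Hain's topological Schottky problem \cite{Hai}. Earlier infiniteness results \cite{Mes,Aki,BBM,Gai1} concern the Torelli group, hence the open locus $\J_g$. They do not pass formally to its closure: $\J_3$ has infinite-dimensional homology, while $\J_3^c$ is a cell. We instead study the \emph{complement} of $\J_g^c$ in Siegel space, and compare it with the virtual cohomological dimension $g^2$ of $\Sp_{2g}(\Z)$. The comparison is modelled on the additivity of cohomological dimension in group extensions (see \cite{Bie}). Assertion (3) uses \cite{BBM,Gai1}. Assertion (4) uses Gaifullin's recent preprint \cite{Gai2}, on which nothing else depends.

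We do not compute the \v Cech cohomology in all degrees. For $\ov\Tor(S,\emptyset)$, by formula \eqref{eq:odd} below, this would include computing the part of the rational homology of the Torelli group on which the hyperelliptic involution acts by $-1$.

\bigskip

The first section contains the linear algebra we need, and the second treats spaces of marked lattices. The third recalls the compactification of Torelli space and the results we quote. In the fourth we stratify the whole boundary, and in the last we study the homotopy type.

\section{Some symplectic linear algebra}

Equip $\R^{2g}$ with its Euclidean structure and with the standard symplectic form $\langle x,Jy\rangle$, where $J^*=J^{-1}=-J$. Throughout the paper, set
$$N=g^2+g.$$
The space $\mathfrak p$ of symmetric matrices anticommuting with $J$ has dimension $N$. Let $\mathcal C$ be the cone of positive semidefinite symmetric matrices $Q$ such that $QJQ=c^2J$ for some $c=c(Q)\geq0$.

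\begin{lem}\label{lem:ball}
The map $Q\mapsto\big(c(Q),\frac12(Q-JQJ^{-1})\big)$ is a positively homogeneous homeomorphism from $\mathcal C$ onto $\R_+\times\mathfrak p$. Hence $(\mathcal C\setminus\{0\})/\R_+^*$ is a closed ball of dimension $N$. Its interior consists of the classes of positive definite symplectic matrices. Its boundary consists of the classes of nonzero positive semidefinite matrices with coisotropic kernel.
\end{lem}

\begin{proof}
Let $Q\in\mathcal C$ and $Q'=JQJ^{-1}$. Then $QQ'=c^2I$, and $Q'Q=c^2I$ by transposition. The matrix $A=\frac12(Q-Q')$ lies in $\mathfrak p$. The matrix $B=\frac12(Q+Q')$ is positive semidefinite, and $B^2-A^2=c^2I$. Therefore
$$Q=A+\sqrt{A^2+c^2I}.$$
Conversely, let $(c,A)\in\R_+\times\mathfrak p$. The matrix $B=\sqrt{A^2+c^2I}$ commutes with $A$ and $J$, and $Q=B+A$ is positive semidefinite. We have $JQJ^{-1}=B-A$, so $QJQ=c^2J$. The two maps are continuous and mutually inverse, and the quotient by homotheties is a closed hemisphere.

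If $c>0$, then $Q/c$ is positive definite and symplectic. The equation $QJQ=0$ means that $J(\operatorname{Im}Q)\subset\ker Q$, and $J(\operatorname{Im}Q)$ is the symplectic orthogonal of $\ker Q$.
\end{proof}

The boundary sphere is the disjoint union of the sets $\Sigma_r$ of classes of rank $r$, for $1\leq r\leq g$. A point of $\Sigma_r$ is a coisotropic subspace of codimension $r$ together with a Euclidean norm, up to scale, on the quotient. So $\Sigma_r$ is a manifold of dimension $r(2g-r+1)-1$, and its closure is $\Sigma_1\cup\dots\cup\Sigma_r$.

\section{Compactification of spaces of marked lattices}\label{sec:lattices}

Let $G$ be a connected semisimple real Lie group with finite centre and no compact factor. Let $K$ be a maximal compact subgroup, $\mathfrak g=\mathfrak k\oplus\mathfrak m$ the Cartan decomposition, and $X=G/K$. Let $\rho:G\to\SL(V)$ be a real representation with finite kernel. Choose a scalar product on $V$ for which $\rho(K)$ is orthogonal and $d\rho(\mathfrak m)$ is symmetric.

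The map $hK\mapsto[\rho(h)\rho(h)^*]$ sends $\exp(Y)K$ to $[\exp(2\,d\rho(Y))]$ for $Y\in\mathfrak m$. Since $d\rho$ is injective and takes traceless values, this is a closed embedding of $X$ in the space of homothety classes of positive definite operators. Let $\ov X_\rho$ be its closure among the classes of nonzero positive semidefinite operators. The Satake compactifications \cite{Sat} are the spaces $\ov X_\rho$ obtained from irreducible complex representations, regarded as real ones.

Fix a lattice $\Lambda\subset V$. A point $x=hK$ determines the isometry class of the marked lattice $\rho(h)^*:\Lambda\to V$, with length function
$$\ell_x(u)=\|\rho(h)^*u\|=\langle\rho(h)\rho(h)^*u,u\rangle^{1/2}.$$
Let $\P(\R_+^\Lambda)$ be the quotient of $\R_+^\Lambda\setminus\{0\}$, with the product topology, by positive scalars. It is a Hausdorff space. Put $\phi(x)=[\ell_x]$.

\begin{pro}\label{pro:satake}
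The map $\phi$ is an embedding, and it extends to a homeomorphism from $\ov X_\rho$ onto the closure of $\phi(X)$. This homeomorphism is $G$-equivariant when $h\in G$ acts on seminorms by precomposition with $\rho(h)^*$.
\end{pro}

\begin{proof}
We follow \cite[Theorem 3.1]{Hae}. By polarization, a quadratic form is determined by its values on $\Lambda$. Hence the continuous map $[Q]\mapsto[u\mapsto\langle Qu,u\rangle^{1/2}]$ is injective on the compact space of classes of nonzero positive semidefinite operators. It is therefore a closed embedding in $\P(\R_+^\Lambda)$, and we restrict it to $\ov X_\rho$. Equivariance follows from $\langle\rho(h)Q\rho(h)^*u,u\rangle=\langle Q\rho(h)^*u,\rho(h)^*u\rangle$.
\end{proof}

\begin{pro}\label{pro:orbit}
Let $\Gamma$ be an irreducible lattice of $G$, and let $x\in X$. Suppose that $(x_n)$ leaves every compact subset of $X$, and that $t_n\ell_{x_n}\to\ell$ pointwise on $\Lambda$ for some $t_n>0$. Then there are $\gamma_n\in\Gamma$ such that $t_n\ell_{\gamma_nx}\to\ell$. In particular, the closure of $\Gamma x$ contains $\ov X_\rho\setminus X$.
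\end{pro}

\begin{proof}
Write $x=hK$ and $x_n=h_nx$, so that $h_n\to\infty$ in $G$. By the Howe--Moore theorem \cite{HM}, the action of $G$ on $G/\Gamma$ is mixing. So for every symmetric neighbourhood $O$ of the identity, $h_nO\Gamma$ meets $O\Gamma$ for all large $n$, that is, $\Gamma$ meets $Oh_nO$. Letting $O$ shrink slowly with $n$, we obtain $\gamma_n=a_nh_nb_n\in\Gamma$ with $a_n\to1$ and $b_n\to1$.

Put $c_n=h^{-1}b_nh$, which also tends to $1$. For $u\in\Lambda$,
$$\ell_{\gamma_nx}(u)=\|\rho(c_n)^*\rho(h_nh)^*\rho(a_n)^*u\|=(1+o(1))\,\ell_{x_n}(\rho(a_n)^*u).$$
The quadratic forms $t_n^2\ell_{x_n}^2$ converge on a lattice, hence uniformly on compact subsets of $V$. Since $\rho(a_n)^*u\to u$, we get $t_n\ell_{\gamma_nx}(u)\to\ell(u)$.
\end{proof}

\section{The Thurston compactification of Torelli space}

From now on $g\geq2$, $q=\operatorname{Card}P$ and $H=H^1(S,\Z)$. Mapping classes fix $P$ pointwise, and $T(S,P)$ is the kernel of their action on $H$. The space $\Tor(S,P)=\Teich(S,P)/T(S,P)$ is a complex manifold of dimension $3g-3+q$. It is a classifying space for $T(S,P)$, and $\Sp_{2g}(\Z)$ acts on it. We write $\sigma$ for the action of $-I$, and we omit $P$ when it is empty. Forgetting the marked points gives a fibre bundle
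\begin{equation}\label{eq:bundle}
F_q\longrightarrow\Tor(S,P)\longrightarrow\Tor(S),
\end{equation}
where $F_q$ is the space of ordered configurations of $q$ distinct points of $S$.

Choose a symplectic basis of $H$, and apply Section~\ref{sec:lattices} to the standard representation of $\Sp_{2g}(\R)$, with $\Lambda=H$. The symmetric space is the Siegel space $\E_g$. We view it as the set of norms $u\mapsto\langle Qu,u\rangle^{1/2}$ with $Q$ positive definite and symplectic. It is closed in $\R_+^H$, and we also identify it with its image in $\P(\R_+^H)$. By Lemma~\ref{lem:ball} and Proposition~\ref{pro:satake}, its closure there is a closed ball
$$\ov\E_g=\E_g\sqcup\Sigma,\qquad\Sigma\cong S^{N-1}.$$

The map $\psi$ sends a marked surface to the $L^2$ norm of harmonic $1$-forms on the underlying compact Riemann surface. It factors through $\Tor(S)$, and it is the period map with values in $\E_g$ (see \cite[Section 6]{Hae}). Let $\J_g$ be its image, and let $\J_g^c$ and $\K_g$ be the closures of $\J_g$ in $\E_g$ and in $\ov\E_g$. In genus $1$, we put $\J_1=\J_1^c=\E_1$.

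Following \cite{Hae}, the compactification $\ov\Tor(S,P)$ is the closure of the image of
$$\Tor(S,P)\to\K_g\times\Tor(S,P)^+,\qquad x\mapsto(\ov\psi(x),x).$$
It is compact and metrizable. Let $\pi$ be its projection to $\K_g$. Then $\pi$ identifies the boundary $\partial\Tor(S,P)$ with the closed set of limits of $\ov\psi(x_n)$, where $(x_n)$ leaves every compact set.

A point $\ell$ of $\E_g$ is a principally polarized abelian variety whose first cohomology group is identified with $H$. Its product decompositions correspond to the splittings of $H$ that are orthogonal for $\ell$. We use the following classical facts (see \cite{Hoy}, \cite[Section 3]{CG}, and the account in \cite{Hai}).

\begin{thm}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item The set $\J_g^c$ is an irreducible closed analytic subset of $\E_g$ of complex dimension $3g-3$. Its points are exactly the products of Jacobians of smooth curves. It equals $\E_g$ if $g\leq3$.
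\item A principally polarized abelian variety has a unique decomposition into indecomposable factors. Jacobians of smooth curves are indecomposable, and $\RR_g=\J_g^c\setminus\J_g$ is a closed analytic subset.
\item The map $\psi:\Tor(S)\to\J_g$ is proper, and its fibres are the orbits of $\sigma$. It is injective if $g=2$.
\end{enumerate}
\end{thm}

\begin{thm}[Igusa \cite{Igu}]\label{thm:igusa}
The set $\J_4^c$ is the zero set of a cusp form of weight $8$ for $\Sp_8(\Z)$, the Schottky form.
\end{thm}

For a rational vector space $W$ on which $\sigma$ acts, let $W^\pm$ be the eigenspace for the eigenvalue $\pm1$.

\begin{thm}\label{thm:torelli}
\leavevmode
\begin{enumerate}
\item \textup{(Bestvina--Bux--Margalit \cite{BBM}; see also \cite[Section 2.2]{Gai1})} The group $T(S)$ has cohomological dimension $3g-5$, and $H_{3g-5}(T(S);\Q)$ is infinite-dimensional.
\item \textup{(Gaifullin \cite{Gai1})} If $g\geq3$, then $H_{3g-6}(T(S);\Q)^-$ is infinite-dimensional.
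\item \textup{(Gaifullin \cite{Gai2})} If $i\leq g-2$, then $H_i(T(S);\Z)$ is finitely generated.
\end{enumerate}
\end{thm}

\section{Stratification of the whole boundary}

Let $\V=\{H_1,\dots,H_s\}$ be a splitting, with $H_i$ of rank $2g_i$. A function $\ell$ on $H$ \emph{splits along} $\V$ if
$$\ell(\omega_1+\dots+\omega_s)^2=\ell(\omega_1)^2+\dots+\ell(\omega_s)^2\qquad\text{for all }\omega_i\in H_i.$$
After choosing symplectic bases of the $H_i$, the points of $\E_g$ that split along $\V$ form a closed submanifold $\E_{g_1}\times\dots\times\E_{g_s}$. The stratum $\J(\V)$ is its subset $\J_{g_1}\times\dots\times\J_{g_s}$, which does not depend on the bases. By Theorem~\ref{thm:classical},
\begin{equation}\label{eq:strata}
\J_g^c=\bigsqcup_\V\J(\V).
\end{equation}
These are the strata of \cite{Hae}, where they are indexed by simplices of separating curves. Two simplices in the same orbit of the Torelli group give the same stratum, so we index by splittings to have a disjoint union.

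\begin{pro}\label{pro:closure}
The closure of $\J(\V)$ in $\ov\E_g$ is the union of the strata $\J(\mathcal W)$, for $\mathcal W$ refining $\V$, and of the set of all points of $\Sigma$ that split along $\V$.
\end{pro}

\begin{proof}
The closure in $\E_g$ is $\J_{g_1}^c\times\dots\times\J_{g_s}^c$, and we apply \eqref{eq:strata} to each factor. Splitting along $\V$ is a closed condition, so every limit point in $\Sigma$ splits along $\V$.

Conversely, let $[\ell]\in\Sigma$ split along $\V$, and let $\ell_i$ be the restriction of $\ell$ to $H_i\otimes\R$. The kernel of $\ell$ is the sum of the kernels of the $\ell_i$, so each of these is coisotropic in $H_i\otimes\R$. We claim that there are norms $y_{i,n}\in\J_{g_i}$ with $y_{i,n}/n\to\ell_i$.

If $\ell_i=0$, take a constant sequence. Otherwise, $\ell_i^2$ has coordinates $(0,A)$ in Lemma~\ref{lem:ball}. The quadratic forms with coordinates $(1,n^2A)$ define norms $x_{i,n}\in\E_{g_i}$ with $x_{i,n}/n\to\ell_i$, and these leave every compact set. By Proposition~\ref{pro:orbit}, we may replace them by points of any given orbit of $\Sp_{2g_i}(\Z)$. We choose an orbit contained in $\J_{g_i}$, and the claim follows.

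The orthogonal sum $y_n$ of the $y_{i,n}$ belongs to $\J(\V)$, and $y_n/n\to\ell$.
\end{proof}

\begin{thm}\label{thm:boundary}
We have
$$\K_g=\J_g^c\sqcup\Sigma=\bigsqcup_\V\J(\V)\ \sqcup\ \bigsqcup_{r=1}^g\Sigma_r .$$
The boundary $\partial\Tor(S,P)$ is $\RR_g\sqcup\Sigma$ if $q\leq1$, and is $\K_g$ if $q\geq2$.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{pro:closure} for the trivial splitting. If $\ov\psi(x_n)$ tends to a point outside $\J_g$, then $(x_n)$ has no convergent subsequence in $\Tor(S,P)$. So the boundary always contains $\RR_g\sqcup\Sigma$.

If $q\leq1$, the fibre of \eqref{eq:bundle} is compact. Then $\psi:\Tor(S,P)\to\J_g$ is proper by Theorem~\ref{thm:classical}, and no point of $\J_g$ is in the boundary. If $q\geq2$, every fibre of $\psi$ is closed and noncompact, so every point of $\J_g$ is in the boundary.
\end{proof}

\begin{lem}\label{lem:R}
If $g\geq3$, then $H_c^j(\RR_g;\Z)=0$ for $j>6g-10$, and $H_c^{6g-10}(\RR_g;\Z)$ is free abelian of infinite rank.
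\end{lem}

\begin{proof}
The stratum $\J(\V)$ is irreducible of complex dimension $3g-3s+e$, where $e$ is the number of summands of rank $2$. For $s\geq3$ this is at most $3g-6$. For $s=2$ we have $e\leq1$. So $\RR_g$ has dimension $3g-5$, with one component of this dimension for each of the infinitely many splittings of ranks $(2,2g-2)$. These components give a basis of the top compactly supported cohomology.
\end{proof}

\section{Homotopy type of the compactification}

We use \v Cech cohomology for compact spaces. It is homotopy invariant, and it satisfies $\Hc^*(Z,A)=H_c^*(Z\setminus A)$ for $A$ closed in $Z$. If a compact space is homotopy equivalent to a CW complex, then its identity map factors up to homotopy through a finite subcomplex. Therefore \emph{a compact space whose \v Cech cohomology over some field is infinite-dimensional is not homotopy equivalent to any CW complex.}

\subsection{Splitting off the sphere}\label{sub:shape}

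A map $Z\to Z'$ of compact metrizable spaces is a \emph{shape equivalence} if it induces a bijection $[Z',Y]\to[Z,Y]$ of homotopy classes for every finite polyhedron $Y$. Spaces joined by a chain of such maps have the same \emph{shape} (see \cite{MS}).

\begin{lem}\label{lem:shape}
Let $Z$ be compact and metrizable, and let $\nu:Z\to A$ be a retraction onto a closed subset. If the restriction of $\nu$ to $M=Z\setminus A$ is homotopic to a constant, then $Z$ has the shape of $A\vee M^+$.
\end{lem}

\begin{proof}
Let $I=[0,1]$, and let $h:M\times I\to A$ be a homotopy from $\nu$ to a constant. Let $W\subset M^+\times I\times A$ be the union of the graph of $h$ and of $\{\infty\}\times I\times A$. It is compact. Its slice $W_0$ over $t=0$ is homeomorphic to $Z$, through $\nu$ and the quotient map $Z\to M^+$. Its slice $W_1$ is $A\vee M^+$. We show that $W_0\subset W$ is a shape equivalence. The proof for $W_1$ is symmetric.

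For a closed neighbourhood $F$ of $\infty$, let $W^F=W\cup(F\times I\times A)$, and let $W_0^F$ be its slice over $0$. These compact sets decrease to $W$ and $W_0$ as $F$ shrinks. Choose a continuous function $\chi:M^+\to I$ that vanishes near $\infty$ and equals $1$ outside $F$. For $s\in I$, define $D_s:W\to W^F$ by
\begin{align*}
D_s(x,t,a)&=\big(x,\,(1-s)t,\,h(x,(1-s\chi(x))t)\big)\quad\text{if }x\in M,\\
D_s(\infty,t,a)&=(\infty,(1-s)t,a).
\end{align*}
Where $\chi$ vanishes, both formulas give $(x,(1-s)t,a)$, so this homotopy is continuous. It starts at the inclusion and fixes $W_0$, and $D_1(W)\subset W_0^F$.

Let $Y$ be a finite polyhedron. A map to $Y$ from a closed subset of a metrizable space extends to a neighbourhood. So any $f:W_0\to Y$ extends to $W_0^F$ for small $F$, and then $f\circ D_1$ extends $f$ to $W$. If $f,f':W\to Y$ are homotopic on $W_0$, then for small $F$ they extend to maps on $W^F$ that are homotopic on $W_0^F$. Then $f\simeq f\circ D_1\simeq f'\circ D_1\simeq f'$.
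\end{proof}

\begin{pro}\label{pro:wedge}
Let $g\geq4$, and let $Z$ be $\K_g$ or $\ov\Tor(S,P)$. Then $Z$ retracts onto $\Sigma$ and has the shape of $\Sigma\vee(Z\setminus\Sigma)^+$. With any coefficients,
$$\Hc^j(Z)\cong H^j(S^{N-1})\oplus H_c^j(Z\setminus\Sigma).$$
\end{pro}

\begin{proof}
Since $g\geq4$, we have $6g-6<N-1$. Identify $\ov\E_g$ with a round ball, and choose an interior point outside $\J_g^c$. Radial projection from this point is a retraction $\nu:\K_g\to\Sigma$. The analytic set $\J_g^c$ is triangulable of real dimension $6g-6$, so $\nu|_{\J_g^c}$ is null-homotopic by cellular approximation.

For $\ov\Tor(S,P)$ we use the retraction $\nu\circ\pi$, whose restriction to the complement of $\Sigma$ factors through $\J_g^c$. In both cases Lemma~\ref{lem:shape} applies, and the retraction splits the long exact sequence of the pair $(Z,\Sigma)$.
\end{proof}

\subsection{The closure of the image}

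Let $\Gamma\subset\Sp_{2g}(\Z)$ be the principal congruence subgroup of level $3$, which is torsion-free. Let $k$ be a field. By the theorem of Borel and Serre \cite{BS}, the group $H^a(\Gamma;k\Gamma)$ is nonzero for $a=g^2$ and vanishes for all other $a$.

\begin{lem}\label{lem:dim}
Suppose that $\Gamma$ acts freely and properly on a connected manifold $U$ such that $H_*(U;k)$ is finite-dimensional. If $H_b(U;k)\neq0$, then the cohomology with local coefficients $H^{g^2+b}(\Gamma\backslash U;k\Gamma)$ is nonzero.
\end{lem}

\begin{proof}
The spectral sequence of the covering reads
$$E_2^{a,b}=H^a\big(\Gamma;\Hom_k(H_b(U;k),k\Gamma)\big)\Longrightarrow H^{a+b}(\Gamma\backslash U;k\Gamma).$$
Since $H_b(U;k)$ is finite-dimensional, the coefficient module is $H_b(U;k)^*\otimes k\Gamma$ with the diagonal action. This is a free $k\Gamma$-module of rank $\dim H_b(U;k)$. So $E_2$ is concentrated in the column $a=g^2$, the sequence degenerates, and $E_2^{g^2,b}\neq0$ whenever $H_b(U;k)\neq0$.
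\end{proof}

\begin{thm}\label{thm:K}
If $g\leq3$, then $\K_g$ is a closed ball of dimension $N$. If $g\geq4$, then $H_c^*(\J_g^c;k)$ and $\Hc^*(\K_g;k)$ are infinite-dimensional for every field $k$.
\end{thm}

\begin{proof}
If $g\leq3$, then $\K_g=\ov\E_g$ by Theorem~\ref{thm:classical}. Let $g\geq4$. By Proposition~\ref{pro:wedge}, it is enough to consider $H_c^*(\J_g^c;k)$. Suppose that it is finite-dimensional.

The complement $U=\E_g\setminus\J_g^c$ of a proper analytic subset is a connected oriented manifold of dimension $N$, and $\Gamma$ acts freely and properly on it. Since $\E_g\cong\R^N$, Poincar\'e duality and the exact sequence of compactly supported cohomology give
$$H_b(U;k)\cong H_c^{N-b}(U;k)\cong H_c^{N-1-b}(\J_g^c;k)\qquad\text{for }b\geq1.$$
So $H_*(U;k)$ is finite-dimensional. Moreover $H_c^{6g-6}(\J_g^c;k)=k$, so $H_b(U;k)\neq0$ for $b=N-6g+5\geq1$. By Lemma~\ref{lem:dim}, the manifold $\Gamma\backslash U$ has nonzero cohomology, with some local coefficients, in degree
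$$g^2+N-6g+5=N+(g-1)(g-5).$$

If $g\geq5$, this degree is at least $N$. But $\Gamma\backslash U$ is a connected manifold of dimension $N$. It is noncompact, being a nonempty proper open subset of the connected manifold $\Gamma\backslash\E_g$. Hence its cohomology with any local coefficients vanishes in degrees $\geq N$, a contradiction.

If $g=4$, this degree is $17$. The Baily--Borel compactification of $\Gamma\backslash\E_4$ is the projective spectrum of the graded ring of modular forms \cite{BB}, and cusp forms vanish on its boundary. By Theorem~\ref{thm:igusa}, $\Gamma\backslash U$ is exactly the locus in this projective variety where the Schottky form is nonzero. It is thus a smooth affine variety of complex dimension $10$. By the Andreotti--Frankel theorem \cite{AF}, it has the homotopy type of a CW complex of dimension at most $10$. This is again a contradiction.
\end{proof}

\begin{rmq}
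The conclusion for $g\geq4$ does not depend on the representation used to compactify $\E_g$. By Proposition~\ref{pro:orbit}, the closure of $\J_g$ in any Satake compactification is the union of $\J_g^c$ and the entire boundary. That boundary is a compact semialgebraic set, so it has finite-dimensional cohomology. By the exact sequence of the pair, the closure has infinite-dimensional \v Cech cohomology.
\end{rmq}

\subsection{The compactification of Torelli space}

Let $Z=\ov\Tor(S,P)$ and $d=6g-6+2q$. Poincar\'e duality gives
\begin{equation}\label{eq:rel}
\Hc^j(Z,\partial\Tor(S,P))=H_c^j(\Tor(S,P))\cong H_{d-j}(T(S,P)).
\end{equation}
The involution $\sigma$ preserves the orientation of $\Tor(S,P)$. It fixes the boundary pointwise, because length functions are even. The exact sequence of the pair therefore gives
\begin{equation}\label{eq:odd}
\Hc^j(Z;\Q)^-\cong H_{d-j}(T(S,P);\Q)^- .
\end{equation}

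\begin{thm}\label{thm:Z}
If $(g,q)=(2,0)$, then $Z$ is a closed ball of dimension $6$. Otherwise $\Hc^*(Z;\Q)$ is infinite-dimensional.
\end{thm}

\begin{proof}
If $(g,q)=(2,0)$, then $\pi:Z\to\K_2$ is a continuous bijection by Theorems~\ref{thm:classical} and~\ref{thm:boundary}, hence a homeomorphism. If $q=0$ and $g\geq3$, then $\Hc^{3g}(Z;\Q)$ is infinite-dimensional by \eqref{eq:odd} and Theorem~\ref{thm:torelli}(2).

\medskip

Suppose that $q=1$. The bundle \eqref{eq:bundle} has fibre $S$, and its monodromy on $H^*(S;\Q)$ is trivial. The vertical Euler class has nonzero integral over the fibre. So, in the rational cohomology spectral sequence, the bottom row injects into the abutment and the top row consists of permanent cycles. The spectral sequence thus degenerates. Dually, there is a $\sigma$-equivariant isomorphism
$$H_*(T(S,P);\Q)\cong H_*(T(S);\Q)\otimes H_*(S;\Q),$$
where $\sigma$ acts on $H_b(S;\Q)$ by $(-1)^b$. Both signs occur in the second factor, and the first factor is infinite-dimensional by Theorem~\ref{thm:torelli}(1). Hence $H_*(T(S,P);\Q)^-$ is infinite-dimensional, and \eqref{eq:odd} concludes.

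\medskip

Suppose that $q\geq2$. By Theorem~\ref{thm:boundary}, $\pi$ is a retraction of $Z$ onto its boundary. So the groups \eqref{eq:rel} inject into $\Hc^*(Z)$, and it suffices to show that $H_*(T(S,P);\Q)$ is infinite-dimensional.

We first check that $T(S)$ acts unipotently on $H_*(F_q;\Q)$. Filter $S^q$ by the number of distinct coordinates. The successive differences are $F_q$ and finite disjoint unions of copies of $F_j$ with $j<q$, and diffeomorphisms of $S$ preserve each copy. The group $T(S)$ acts trivially on $H^*(S^q;\Q)$. By induction on $q$ and the exact sequences of the filtration, $H_c^*(F_q;\Q)$ has a finite filtration with trivial action on the quotients. By duality, so does $H_*(F_q;\Q)$.

Let $m$ be the largest degree with $H_m(F_q;\Q)\neq0$. This module then contains a copy of the trivial module $\Q$. Since $T(S)$ has cohomological dimension $3g-5$, the functor $H_{3g-5}(T(S);\cdot)$ is left exact. Hence
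$$H_{3g-5}(T(S);\Q)\hookrightarrow H_{3g-5}\big(T(S);H_m(F_q;\Q)\big)\cong H_{3g-5+m}(T(S,P);\Q).$$
The isomorphism comes from the upper right corner of the spectral sequence of \eqref{eq:bundle}. The left-hand side is infinite-dimensional by Theorem~\ref{thm:torelli}(1).
\end{proof}

Theorems~\ref{thm:K} and~\ref{thm:Z} and Proposition~\ref{pro:wedge} prove assertions (1) to (3) of the last theorem of the introduction. The next result gives assertion (4).

\begin{thm}
Let $g\geq4$ and $Z=\ov\Tor(S)$.
\begin{enumerate}
\item For $j>6g-6$, the group $\Hc^j(Z;\Z)$ is $\Z$ if $j=N-1$, and is zero otherwise.
\item For $i=0,1,2$, we have $\Hc^{6g-6-i}(Z;\Z)\cong H_i(T(S);\Z)$.
\item If $g\geq5$, then $\Hc^j(Z;\Z)$ is finitely generated for all $j>6g-10$. Both $\Hc^j(Z;\Q)$ and $\Hc^j(\K_g;\Q)$ are finite-dimensional for $j>6g-10$ and infinite-dimensional for $j=6g-10$.
\end{enumerate}
\end{thm}

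\begin{proof}
The space $M=Z\setminus\Sigma$ is the union of the open set $\Tor(S)$ and the closed set $\RR_g$. With integer or rational coefficients, we have an exact sequence
$$H_c^{j-1}(\RR_g)\to H_{6g-6-j}(T(S))\to H_c^j(M)\to H_c^j(\RR_g)\to H_{6g-7-j}(T(S)).$$
By Lemma~\ref{lem:R}, the map $H_{6g-6-j}(T(S))\to H_c^j(M)$ is bijective for $j\geq6g-8$ and surjective for $j=6g-9$. Together with Proposition~\ref{pro:wedge}, this proves (1) and (2).

Let $g\geq5$. By Theorem~\ref{thm:torelli}(3), $H_i(T(S);\Z)$ is finitely generated for $i\leq3$. This gives the finiteness statements for $Z$. It also shows that the map
$$H_c^{6g-10}(M;\Q)\to H_c^{6g-10}(\RR_g;\Q)$$
has finite-dimensional cokernel. Its target is infinite-dimensional by Lemma~\ref{lem:R}, and $\sigma$ acts trivially on it. So $\Hc^{6g-10}(Z;\Q)^+$ is infinite-dimensional.

Finally, by Theorems~\ref{thm:classical} and~\ref{thm:boundary}, $\pi$ induces a homeomorphism $Z/\sigma\to\K_g$. Hence $\Hc^*(\K_g;\Q)=\Hc^*(Z;\Q)^+$, which gives the statements for $\K_g$.
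\end{proof}

\end{document}
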